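\documentclass[10pt, leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Cubes}{\mathcal{D}}
\newcommand{\Class}{\mathcal{C}}
\newcommand{\form}{\mathfrak{a}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\E}{\mathfrak{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
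\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\bd}{\partial}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\dom}{D}

\numberwithin{equation}{section}

\title[The Kato Square Root Problem via Hardy's Inequality]{The Kato Square Root Problem for Mixed Boundary Conditions via Hardy's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short and self-contained proof of the theorem of Egert, Haller-Dintelmann, and Tolksdorf on square roots of divergence form operators with mixed boundary conditions. The geometry is used only to obtain an extension operator for $\L^2$ and $\H^1$, and Hardy's inequality. The latter splits a function into smooth pieces that stay away from the Dirichlet part. After that, the argument runs on the ordinary dyadic cubes of $\IR^d$ and needs no regularity theory for the Laplacian. The same splitting also yields their description of the fractional power domains of the Laplacian up to and beyond the exponent $\frac12$.
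\end{abstract}
\maketitle

\section{Introduction}

\noindent Consider $A = -\nabla \cdot \mu \nabla$ on a bounded domain $\Omega \subseteq \IR^d$, where $\mu$ is bounded, complex, and elliptic. Impose a Dirichlet condition on a closed set $D \subseteq \bd \Omega$ and the natural condition on the rest of the boundary. The \emph{Kato Square Root Problem}, raised in this form by Lions \cite{Lions}, asks whether $\dom(A^{1/2})$ equals the form domain $\V$.

The problem on $\IR^d$ was settled by Auscher, Hofmann, Lacey, M\textsuperscript{c}Intosh, and Tchamitchian \cite{AHLMT}. Pure boundary conditions on strongly Lipschitz domains followed in \cite{AT2}, and the first mixed configurations in \cite{AKM}. Egert, Haller-Dintelmann, and Tolksdorf \cite{EHT} treated every bounded $d$-set $\Omega$ such that $D$ is a $(d-1)$-set and bi-Lipschitz charts exist around $\cl{\bd \Omega \setminus D}$. They show that the fractional powers of the Laplacian have optimal Sobolev regularity slightly above the exponent $\frac12$, and insert this into a reduction theorem \cite{EHT2} that contains the harmonic analysis.

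Bechtel, Egert, and Haller-Dintelmann \cite{BEH} carried this strategy over to sets that are locally uniform near the Neumann part. The simplest proof known to us is the second order one of Bechtel, Hutcheson, Schmatzler, Tasci, and Wittig \cite{BHSTW}. It works with a dyadic structure on the set, porosity of the boundary, local Poincar\'e inequalities, and smoothing operators built from an auxiliary operator on vector fields, and it imports results from \cite{BEH}. The recent second order proof for Robin conditions \cite{BR} again rests on fractional powers above $\frac12$. These three papers allow for rougher Neumann parts than we consider.

The purpose of this paper is to prove both main theorems of \cite{EHT} without any of these tools. The obstacle to a Euclidean argument is that convolution destroys the Dirichlet condition. We therefore extend $u \in \V$ to a function $U$ on $\IR^d$ and, before mollifying at scale $r$, \emph{delete the part of $U$ that lies within distance $\simeq r$ of $D$}. Hardy's inequality says exactly that the deleted parts, divided by $r$, are square summable over dyadic $r$. This gives a Littlewood--Paley type decomposition of $U$ whose pieces belong to $\V$ and at the same time have two derivatives on all of $\IR^d$. The principal part approximation, which is the bottleneck on rough sets \cite{BHSTW}, then reduces to two elementary estimates for a single piece. Moreover, cubes close to $D$ drop out, so no test functions are needed there. The remaining test functions are also extended to $\IR^d$ and averaged over full cubes, so it is irrelevant how $\bd \Omega$ cuts a cube.

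We use neither the solution of the problem on $\IR^d$ nor any result of \cite{EHT, EHT2}. Apart from textbook material, the only quoted result is the trace theorem that underlies the definition of the function spaces. The $d$-set condition on $\Omega$ turns out to be superfluous.

Several ingredients are borrowed. The overall scheme of Section~\ref{Sec: Kato}, consisting of a principal part, resolvent test functions, a splitting of directions, and a stopping time, is that of \cite{AT1, AHLMT}. The reflection in Section~\ref{Sec: Extension} is standard, see \cite{ABHR, EHT}. Hardy inequalities relative to $D$ are known \cite{ABHR, EHR, EHT}, as is their relevance to interpolation \cite{EHT, BE, CYZ}; we include a short proof of the version we need. In Section~\ref{Sec: Laplace} we keep the duality idea of Pryde \cite{Pryde}, used in \cite{AKM, EHT}, together with \v{S}ne\u{\i}berg's stability principle \cite{Sneiberg} in its version for surjections \cite[Thm.~2.3]{KM}. Applying this principle to the restriction operator removes the need for Rogers' higher order extension operator, on which \cite{EHT} relies.

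Sections~\ref{Sec: Notation} and \ref{Sec: Sobolev} fix the setting and construct the decomposition. The results are stated in Section~\ref{Sec: Main}. All geometry needed for the square root is contained in Sections~\ref{Sec: Extension} and \ref{Sec: Hardy}. Section~\ref{Sec: Kato} deals with the square root, Section~\ref{Sec: Laplace} with the Laplacian, and Section~\ref{Sec: Systems} with systems.

\section{Notation and General Assumptions}
\label{Sec: Notation}

\noindent We write $\|\cdot\|_2$ for $\L^2$ norms over $\Omega$ or $\IR^d$, and $\langle \cdot, \cdot \rangle$ for inner products. For $F \subseteq \IR^d$ let $\d_F$ be the distance to $F$, with $\d_\emptyset = \infty$, and put $F_t := \{\d_F < t\}$. The average of a function $G$ over a cube $Q$ is $(G)_Q$. Equalities of Banach spaces include equivalence of norms.

\emph{Sums over $t$ or $r$ always run through the scales $1, \frac12, \frac14, \ldots$} By Young's inequality for sequences, if $\beta > 0$, then
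\begin{align}
\label{Eq: Schur}
 0 \leq x_t \lesssim \sum_r \min\Big(\frac tr, \frac rt\Big)^{\beta} y_r \quad \text{for all $t$} \qquad \Longrightarrow \qquad \sum_t x_t^2 \lesssim \sum_r y_r^2.
\end{align}
Let $\Cubes_t$ be the set of dyadic cubes of $\IR^d$ with side length $t$, and $\Cubes := \bigcup_t \Cubes_t$. The side length of $Q$ is $\ell(Q)$.

\subsection{Geometric setting}

A non-empty compact set $F \subseteq \IR^d$ is a \emph{$(d-1)$-set} if its $(d-1)$-dimensional Hausdorff measure satisfies $\m_{d-1}(F \cap B(x,\rho)) \simeq \rho^{d-1}$ for $x \in F$ and $0 < \rho \leq 1$. Throughout, $\Omega \subseteq \IR^d$, $d \geq 2$, is bounded and open, and $D \subseteq \bd \Omega$ is closed.

\begin{assumption}
\label{Ass: Geometry}
\begin{enumerate}
 \item The set $D$ is empty or a $(d-1)$-set.
 \item Each $x \in \cl{\bd \Omega \setminus D}$ has an open neighborhood $O_x$ with a bi-Lipschitz map $\Phi_x$ onto $(-1,1)^d$ that sends $x$ to $0$, $\Omega \cap O_x$ onto the part $\{y_d < 0\}$ of the cube, and $\bd \Omega \cap O_x$ onto the part $\{y_d = 0\}$.
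\end{enumerate}
\end{assumption}

This is the assumption of \cite{EHT}, except that $\Omega$ need not be connected or a $d$-set.

\subsection{The elliptic operator}

Let $\C_D^\infty(\IR^d)$ consist of the functions in $\C_c^\infty(\IR^d)$ whose support avoids $D$, and let $\C_D^\infty(\Omega)$ consist of their restrictions to $\Omega$. The form domain $\V$ is the closure of $\C_D^\infty(\Omega)$ for the norm $\|u\|_\V^2 := \|u\|_2^2 + \|\nabla u\|_2^2$. Mollification shows that $\V$ is invariant under multiplication by Lipschitz functions on $\IR^d$.

\begin{assumption}
\label{Ass: Ellipticity}
The coefficients satisfy $\mu \in \L^\infty(\Omega; \IC^{d \times d})$, and for some $\lambda > 0$ the form $\form(u,v) := \int_\Omega \mu \nabla u \cdot \nabla \cl{v}$ obeys $\Re \form(u,u) \geq \lambda \|\nabla u\|_2^2$ for all $u \in \V$.
\end{assumption}

Let $A$ be the maximal accretive operator on $\L^2(\Omega)$ associated with $\form$. Its adjoint belongs to $\mu^*$, which satisfies the same assumption. For $\mu = 1$ we write $A = -\Delta_\V$, and then $\dom((1-\Delta_\V)^{1/2}) = \V$ isometrically \cite[Thm.~VI.2.23]{Kato}.

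We shall use the following standard facts on a maximal accretive operator $L$ in a Hilbert space $H$, see \cite{Haase} and \cite[Ch.~4]{Lunardi}. For $0 < \theta < 1$,
\begin{align}
\label{Eq: Domains}
 \dom(L^\theta) = \dom((1+L)^\theta) = [H, \dom(L)]_\theta = (H, \dom(L))_{\theta,2}.
\end{align}
Moreover, $\dom(L)$ is a core for $L^{1/2}$, the kernels of $L$ and $L^{1/2}$ agree, and $(L^{1/2})^* = (L^*)^{1/2}$. Real interpolation spaces are computed by the discrete $K$- and $J$-methods \cite[Ch.~3]{BL}.

\section{Sobolev Spaces and a Decomposition away from the Dirichlet Part}
\label{Sec: Sobolev}

\noindent Let $\H^s(\IR^d)$ be the usual $\L^2$ based Sobolev space. If $F$ is a $(d-1)$-set and $\frac12 < s < \frac32$, then for $U \in \H^s(\IR^d)$ the limit $\R_F U(y) := \lim_{\rho \to 0} \fint_{B(y,\rho)} U$ exists for $\m_{d-1}$-almost all $y \in F$, and $\R_F: \H^s(\IR^d) \to \L^2(F, \m_{d-1})$ is bounded \cite[Ch.~VII]{JW}. As in \cite{EHT}, the kernel of $\R_F$ is denoted by $\H_F^s(\IR^d)$. To unify statements, put $\H_F^s(\IR^d) := \H^s(\IR^d)$ if $0 < s < \frac12$ or $F = \emptyset$. The spaces $\H^s(\Omega)$ and $\H_D^s(\Omega)$ consist of the respective restrictions to $\Omega$ and carry the quotient norms.

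The following spaces express the Dirichlet condition without any geometric assumption.

\begin{definition}
For $0 < s < 2$ let $\X^s$ be the space of all $U \in \H^s(\IR^d)$ for which
\begin{align*}
 \|U\|_{\X^s} := \|U\|_{\H^s} + \|\d_D^{-s} U\|_2 < \infty,
\end{align*}
where $0 \cdot \infty = 0$. For $f \in \H^2(\IR^d)$ and $0 < r \leq 1$ put $\|f\|_{(r)} := \|f\|_2 + r \|\nabla f\|_2 + r^2 \|\nabla^2 f\|_2$.
\end{definition}

\begin{lemma}
\label{Lem: Decomposition}
Let $0 < s < 2$. Every $U \in \X^s$ is the sum of an $\H^s$ convergent series $\sum_r U_r$ of smooth functions $U_r \in \H^2(\IR^d)$ such that
\begin{align*}
 U_r = 0 \ \text{ on } D_{(d+1)r} \qquad \text{and} \qquad \sum_r r^{-2s} \|U_r\|_{(r)}^2 \lesssim \|U\|_{\X^s}^2.
\end{align*}
\end{lemma}

\begin{proof}
Fix an even $\phi \in \C_c^\infty(B(0,1))$ with integral one, and let $P_r$ be convolution with $r^{-d}\phi(\cdot/r)$. Define
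\begin{align*}
 g_r := \ind_{D_{(d+2)r}} U, \qquad W_r := P_r(U - g_r), \qquad U_1 := W_1, \qquad U_r := W_r - W_{2r} \quad (r < 1).
\end{align*}
Then $W_r$, and hence $U_r$, vanishes on $D_{(d+1)r}$. A geometric series gives $\sum_r r^{-2s} \ind_{D_{(d+2)r}} \lesssim \d_D^{-2s}$, so
\begin{align}
\label{Eq: Deleted parts}
 \sum_r r^{-2s} \|g_r\|_2^2 \lesssim \|\d_D^{-s} U\|_2^2.
\end{align}
In particular $\|P_r g_r\|_{\H^s} \lesssim r^{-s}\|g_r\|_2 \to 0$. Thus the partial sums $W_r$ tend to $U$ in $\H^s$.

Next, $\|U_1\|_{(1)} \lesssim \|U\|_2$, and for $r < 1$,
\begin{align*}
 \|U_r\|_{(r)} \lesssim \|(P_r - P_{2r})U\|_{(r)} + \|g_r\|_2 + \|g_{2r}\|_2.
\end{align*}
The last two terms are controlled by \eqref{Eq: Deleted parts}. The first is controlled by Plancherel's theorem, because for $\omega \in \IR^d$ we have $(1 + r^2\abs{\omega}^2) \abs{\widehat{\phi}(r \omega) - \widehat{\phi}(2r\omega)} \lesssim \min(1, r\abs{\omega})^2$ and $\sum_r r^{-2s} \min(1, r \abs{\omega})^4 \lesssim (1 + \abs{\omega})^{2s}$.
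\end{proof}

\begin{remark}
\label{Rem: Pieces}
Cutting off near infinity shows that $U_r|_\Omega \in \C_D^\infty(\Omega)$ and that $U_r$ lies in the $\H^2$ closure of $\C_D^\infty(\IR^d)$. In particular, $U|_\Omega \in \V$ for every $U \in \X^1$.
\end{remark}

\section{Main Results}
\label{Sec: Main}

\noindent The following two statements contain the main theorems of \cite{EHT}.

\begin{maintheorem}
\label{Thm: Kato}
Under Assumptions~\ref{Ass: Geometry} and \ref{Ass: Ellipticity} we have $\dom(A^{1/2}) = \V$ and
\begin{align*}
 \|A^{1/2} u\|_2 \simeq \|\nabla u\|_2 \qquad (u \in \V).
\end{align*}
\end{maintheorem}

\begin{maintheorem}
\label{Thm: Laplace}
Under Assumption~\ref{Ass: Geometry} there is an $\eps \in (0, \frac14)$ such that
\begin{align*}
 \dom((-\Delta_\V)^\alpha) = \begin{cases} \H^{2\alpha}(\Omega), & \text{if $0 < \alpha < \frac14$,} \\ \H_D^{2\alpha}(\Omega), & \text{if $\frac14 < \alpha < \frac12 + \eps$.} \end{cases}
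\end{align*}
In particular, $[\L^2(\Omega), \V]_\alpha = \H^\alpha(\Omega)$ and $\dom((-\Delta_\V)^{1/2 + \alpha/2}) \subseteq \H^{1+\alpha}(\Omega)$ for $0 < \alpha < 2 \eps$.
\end{maintheorem}

Neither theorem is used in the proof of the other. The first follows from a criterion that makes no reference to the shape of the boundary.

\begin{theorem}
\label{Thm: Criterion}
Let Assumption~\ref{Ass: Ellipticity} hold. Suppose that there is a bounded linear operator $\E: \L^2(\Omega) \to \L^2(\IR^d)$ with $(\E u)|_\Omega = u$ that maps $\V$ boundedly into $\X^1$. Then the conclusion of Theorem~\ref{Thm: Kato} holds.
\end{theorem}

Indeed, under Assumption~\ref{Ass: Geometry}, Lemma~\ref{Lem: Extension} provides an extension operator into $\H_D^1(\IR^d)$, and this space embeds into $\X^1$ by Proposition~\ref{Prop: Hardy}.

\begin{remark}
For $D = \bd \Omega$ one can take the extension by zero. Hence Theorem~\ref{Thm: Criterion} solves the Dirichlet case on every bounded open set on which $\|u/\d_{\bd \Omega}\|_2 \lesssim \|u\|_\V$ holds for $u \in \C_c^\infty(\Omega)$. This includes all bounded simply connected planar domains \cite{Ancona}, whose boundaries need not be Ahlfors--David regular as required in \cite{EHT, BEH, BHSTW}.
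\end{remark}

\section{The Extension Operator}
\label{Sec: Extension}

\begin{lemma}
\label{Lem: Extension}
Under Assumption~\ref{Ass: Geometry} there is a bounded linear operator $\E: \L^2(\Omega) \to \L^2(\IR^d)$ with $(\E u)|_\Omega = u$ that maps $\V$ boundedly into $\H_D^1(\IR^d)$.
\end{lemma}

\begin{proof}
Cover $\cl{\bd \Omega \setminus D}$ by charts $(O_j, \Phi_j)$, $1 \leq j \leq n$. Choose $\eta_j \in \C_c^\infty(O_j)$ such that $\eta_0 := 1 - \sum_{j=1}^n \eta_j$ vanishes near $\cl{\bd \Omega \setminus D}$. Let $\pi_j$ be the fold $y \mapsto (y_1, \ldots, y_{d-1}, -\abs{y_d})$, transported to $O_j$ by $\Phi_j$. It is Lipschitz, fixes $O_j \cap \cl{\Omega}$ pointwise, and maps each of the two open halves of $O_j$ onto $O_j \cap \Omega$ in a bi-Lipschitz way. Hence
\begin{align*}
 \E u := \eta_0 u + \sum_{j=1}^n \eta_j \cdot (u \circ \pi_j),
\end{align*}
with every summand extended by zero, is an $\L^2$ bounded extension operator. If $u \in \C_D^\infty(\Omega)$, then $\eta_0 u \in \C_c^\infty(\Omega)$, and the other summands are Lipschitz functions with compact support that vanish on $D$. So $\E u \in \H_D^1(\IR^d)$, and $\|\E u\|_{\H^1} \lesssim \|u\|_\V$ by the chain rule. We conclude by density.
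\end{proof}

\section{Hardy's Inequality}
\label{Sec: Hardy}

\begin{proposition}
\label{Prop: Hardy}
Let $F$ be a compact $(d-1)$-set and $s \in (0, \frac32) \setminus \{\frac12\}$. Then
\begin{align*}
 \|\d_F^{-s} U\|_2 \lesssim \|U\|_{\H^s} \qquad (U \in \H_F^s(\IR^d)).
\end{align*}
\end{proposition}

\begin{proof}
Let $\sigma$ be the restriction of $\m_{d-1}$ to $F$. For $t \leq 1$ we have $\sigma(B(x,2t)) \lesssim t^{d-1}$ for all $x \in \IR^d$, and the reverse bound for $x \in F_t$. By Fubini's theorem,
\begin{align}
\label{Eq: Nt}
 N_t(g) := \bigg( t \int_F \fint_{B(y,2t)} \abs{g(x)}^2 \; \d x \; \d \sigma(y) \bigg)^{1/2} \quad \text{satisfies} \quad \|g\|_{\L^2(F_t)} \lesssim N_t(g) \lesssim \|g\|_2.
\end{align}
Since $\d_F^{-2s} \lesssim 1 + \sum_t t^{-2s} \ind_{F_t}$, it suffices to show $\sum_t t^{-2s} N_t(U)^2 \lesssim \|U\|_{\H^s}^2$.

Suppose that $f \in \L^2(\IR^d)$ has its Fourier transform supported in $\{\abs{\omega} \leq 1/r\}$. Then $f = f \ast r^{-d}\psi(\cdot/r)$ for a fixed Schwartz function $\psi$. Therefore $\sup_{B(x,4r)} \abs{f} \lesssim f^*(x)$, where $f^* := \abs{f} \ast r^{-d}(1 + \abs{\cdot}/r)^{-d-1}$. As $B(y,2r) \subseteq B(x,4r)$ for $x \in B(y,2r)$, we get
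\begin{align}
\label{Eq: Band limited}
 r \int_F \sup_{B(y,2r)} \abs{f}^2 \; \d \sigma(y) \lesssim N_r(f^*)^2 \lesssim \|f\|_2^2.
\end{align}
Now write $U = \sum_r f_r$, where $\widehat{f_r}$ is the restriction of $\widehat{U}$ to $\{1/(2r) < \abs{\omega} \leq 1/r\}$ if $r < 1$, and to the unit ball if $r=1$. Then $\sum_r r^{-2s}\|f_r\|_2^2 \simeq \|U\|_{\H^s}^2$.

Let $s < \frac12$. From \eqref{Eq: Nt} for $t > r$ and \eqref{Eq: Band limited} for $t \leq r$ we obtain
\begin{align*}
 t^{-s} N_t(U) \leq t^{-s} \sum_r N_t(f_r) \lesssim \sum_r \min\big((t/r)^{1/2-s}, (r/t)^{s}\big)\, r^{-s} \|f_r\|_2,
\end{align*}
and \eqref{Eq: Schur} gives the claim.

Let $s > \frac12$. Define $N_t'(g)$ like $N_t(g)$, with $g(x) - \R_F g(y)$ in place of $g(x)$. This is a continuous seminorm on $\H^s(\IR^d)$, and $N_t(U) = N_t'(U)$. For $t \leq r$, the mean value theorem and \eqref{Eq: Band limited}, applied to $\nabla f_r$, give $N_t'(f_r) \lesssim t^{3/2} r^{-1/2} \|\nabla f_r\|_2 \lesssim (t/r)^{3/2}\|f_r\|_2$. For $t > r$ we have $N_t'(f_r) \leq N_t(f_r) + t^{1/2} \|f_r\|_{\L^2(\sigma)} \lesssim (t/r)^{1/2} \|f_r\|_2$. Thus
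\begin{align*}
 t^{-s} N_t(U) \lesssim \sum_r \min\big((t/r)^{3/2-s}, (r/t)^{s-1/2}\big)\, r^{-s} \|f_r\|_2,
\end{align*}
and \eqref{Eq: Schur} applies again.
\end{proof}

\section{Proof of the Square Root Property}
\label{Sec: Kato}

\noindent We prove Theorem~\ref{Thm: Criterion} in five steps. For $0 < t \leq 1$ and $G \in \L^2(\Omega; \IC^d)$, let $w = \Theta_t G \in \V$ be the Lax--Milgram solution of
\begin{align}
\label{Eq: Theta}
 \langle w, v \rangle + t^2 \form(w,v) = t \int_\Omega \mu G \cdot \nabla \cl{v} \qquad (v \in \V).
\end{align}
If $G$ is given on $\IR^d$, then $\Theta_t$ acts on its restriction to $\Omega$. We extend $\Theta_t G$ by zero outside of $\Omega$. Taking $v = w$ yields
\begin{align}
\label{Eq: Theta bounded}
 \|\Theta_t G\|_2 + t\|\nabla \Theta_t G\|_{\L^2(\Omega)} \lesssim \|G\|_2.
\end{align}
Inserting into \eqref{Eq: Theta}, one checks that for $u \in \V$,
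\begin{align}
\label{Eq: Theta on gradients}
 \Theta_t \nabla u = t^{-1}\big(u - (1+t^2A)^{-1}u\big) = tA(1+t^2A)^{-1}u, \qquad \text{so} \qquad \|\Theta_t \nabla u\|_2 \leq 2t^{-1}\|u\|_2.
\end{align}
Our aim is to show $\sum_t \|\Theta_t \nabla u\|_2^2 \lesssim \|u\|_\V^2$.

\subsection*{Step 1: Three estimates on cubes}

\begin{lemma}
\label{Lem: Cubes}
There is a $\kappa > 0$ such that the weights $\rho_Q := \exp(-\kappa\, \d_Q/t)$, $Q \in \Cubes_t$, satisfy
\begin{align}
\label{Eq: Locality}
 \|\Theta_t G\|_{\L^2(Q)} &\lesssim \|\rho_Q G\|_2 && (G \in \L^2(\Omega; \IC^d)), \\
\label{Eq: Poincare}
 \sum_{Q \in \Cubes_t} \|\rho_Q (G - (G)_Q)\|_2^2 &\lesssim t^2 \|\nabla G\|_2^2 && (G \in \H^1(\IR^d; \IC^d)).
\end{align}
Moreover, for $Q \in \Cubes_t$ and $f \in \H^1(\IR^d)$,
\begin{align}
\label{Eq: Average}
 \abs{Q} \, \abs{(\nabla f)_Q}^2 \lesssim t^{-2}\|f\|_{\L^2(Q)}^2 + t^{-1} \|f\|_{\L^2(Q)} \|\nabla f\|_{\L^2(Q)}.
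\end{align}
\end{lemma}

\begin{proof}
Let $\kappa \leq 1$. Put $w := \Theta_t G$, $z := \rho_Q w \in \V$, and $h := \nabla \rho_Q/\rho_Q$, so that $\abs{h} \leq \kappa/t$. Testing \eqref{Eq: Theta} with $v = \rho_Q z$ gives
\begin{align*}
 \|z\|_2^2 + t^2 \int_\Omega \mu (\nabla z - zh) \cdot \cl{(\nabla z + zh)} = t \int_\Omega \mu \rho_Q G \cdot \cl{(\nabla z + zh)}.
\end{align*}
With $Y^2 := \|z\|_2^2 + t^2\|\nabla z\|_2^2$, the real part of the left-hand side is at least $(\min(1,\lambda) - C\kappa)Y^2$. The right-hand side is at most $C\|\rho_Q G\|_2 Y$ in modulus. For small $\kappa$ this proves \eqref{Eq: Locality}.

We have $\rho_Q(y) \lesssim e^{-\kappa\abs{x-y}/t}$ for $x \in Q$ and $y \in \IR^d$. By Jensen's inequality, the sum in \eqref{Eq: Poincare} is therefore bounded by a multiple of
\begin{align*}
 t^{-d} \int_{\IR^d} e^{-2\kappa\abs{y}/t} \|G(\cdot + y) - G\|_2^2 \; \d y \leq t^{-d} \int_{\IR^d} e^{-2\kappa\abs{y}/t} \abs{y}^2 \; \d y \; \|\nabla G\|_2^2 \simeq t^2 \|\nabla G\|_2^2.
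\end{align*}

Finally, on an interval $I$ of length $t$ we have $\sup_I \abs{f}^2 \leq t^{-1}\int_I \abs{f}^2 + 2\int_I \abs{f}\abs{f'}$. Apply this on the segments of $Q$ parallel to the axes and combine it with $\abs{\int_Q \nabla f}^2 \lesssim t^{d-1} \int_{\bd Q} \abs{f}^2$ to obtain \eqref{Eq: Average}.
\end{proof}

\subsection*{Step 2: The principal part}

Call $Q \in \Cubes_t$ \emph{far} if its distance to $D$ is at least $t$. Identifying $\xi \in \IC^d$ with a constant function, define linear maps $\Gamma_Q: \IC^d \to \L^2(Q)$ by
\begin{align*}
 \Gamma_Q \xi := (\Theta_t \xi)|_Q \quad \text{if $Q$ is far}, \qquad \Gamma_Q := 0 \quad \text{otherwise}.
\end{align*}
Their operator norms $\gamma_Q$ satisfy $\gamma_Q^2 \lesssim \abs{Q}$ by \eqref{Eq: Locality}. For $U \in \H^1(\IR^d)$ put
\begin{align*}
 e_t(U) := \bigg(\sum_{Q \in \Cubes_t} \|\Theta_t \nabla U - \Gamma_Q (\nabla U)_Q\|_{\L^2(Q)}^2 \bigg)^{1/2}.
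\end{align*}
This is a seminorm, and $e_t(U) \lesssim \|\nabla U\|_2$.

\begin{proposition}
\label{Prop: Principal part}
Every $U \in \X^1$ satisfies $\sum_t e_t(U)^2 \lesssim \|U\|_{\X^1}^2$.
\end{proposition}

\begin{proof}
Write $U = \sum_r U_r$ as in Lemma~\ref{Lem: Decomposition} with $s=1$. Then $e_t(U) \leq \sum_r e_t(U_r)$. By \eqref{Eq: Schur} it suffices to show
\begin{align*}
 e_t(U_r) \lesssim \min(t/r, r/t)^{1/2}\, r^{-1} \|U_r\|_{(r)}.
\end{align*}

Let $t \leq r$. A cube $Q \in \Cubes_t$ that is not far lies in $D_{(d+1)r}$, where $U_r$ vanishes. Hence on \emph{every} $Q \in \Cubes_t$,
\begin{align*}
 \Theta_t \nabla U_r - \Gamma_Q (\nabla U_r)_Q = \Theta_t \big(\nabla U_r - (\nabla U_r)_Q\big).
\end{align*}
Now \eqref{Eq: Locality} and \eqref{Eq: Poincare} give $e_t(U_r) \lesssim t \|\nabla^2 U_r\|_2 \leq (t/r)\, r^{-1}\|U_r\|_{(r)}$.

Let $t > r$. We estimate the two terms in $e_t$ separately. To the first we apply \eqref{Eq: Theta on gradients}, which is allowed because $U_r|_\Omega \in \V$. To the second we apply $\gamma_Q^2 \lesssim \abs{Q}$, \eqref{Eq: Average}, and the Cauchy--Schwarz inequality. The result is
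\[
 e_t(U_r) \lesssim t^{-1}\|U_r\|_2 + t^{-1/2}\|U_r\|_2^{1/2} \|\nabla U_r\|_2^{1/2} \lesssim (r/t)^{1/2}\, r^{-1} \|U_r\|_{(r)}. \qedhere
\]
\end{proof}

\subsection*{Step 3: Test functions}

\begin{lemma}
\label{Lem: Test functions}
There are constants $C_0, C_1 \geq 1$ such that for every far cube $Q$ and every unit vector $\xi \in \IC^d$ some $f \in \H^1(\IR^d)$ satisfies
\begin{align*}
 \|\nabla f\|_2 \leq C_0 \abs{Q}^{1/2}, \qquad \abs{(\nabla f)_Q - \xi} \leq \frac14, \qquad \sum_{R \in \Cubes,\, R \subseteq Q} \|\Gamma_R (\nabla f)_R\|_{\L^2(R)}^2 \leq C_1 \abs{Q}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\ell := \ell(Q)$ and let $x_Q$ be the center of $Q$. Take a smooth $\eta$ that equals one on $Q$, is supported within distance $\ell/2$ of $Q$, and satisfies $\abs{\eta} + \ell\abs{\nabla \eta} \lesssim 1$. Put $\zeta(x) := \eta(x)\, \xi \cdot (x - x_Q)$. Then $\nabla \zeta = \xi$ on $Q$. Since $Q$ is far, $\zeta \in \C_D^\infty(\IR^d)$ and $\|\zeta\|_{\X^1} \lesssim \abs{Q}^{1/2}$.

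With $\nu \in (0,1)$ to be chosen, define
\begin{align*}
 \tau := \nu \ell, \qquad w := (\tau \Theta_\tau \nabla \zeta)|_\Omega \in \V, \qquad f := \zeta - \E w.
\end{align*}
By \eqref{Eq: Theta bounded} we have $\|w\|_2 \lesssim \tau \abs{Q}^{1/2}$ and $\|w\|_\V \lesssim \abs{Q}^{1/2}$. Hence, uniformly in $\nu$,
\begin{align*}
 \|\E w\|_2 \lesssim \nu \ell \abs{Q}^{1/2}, \qquad \|\E w\|_{\X^1} + \|f\|_{\X^1} \lesssim \abs{Q}^{1/2}.
\end{align*}
This gives the first claim. By \eqref{Eq: Average} it also gives $\abs{(\nabla f)_Q - \xi}^2 = \abs{(\nabla \E w)_Q}^2 \lesssim \nu$. We fix $\nu$, independently of $Q$ and $\xi$, so that the second claim holds.

By \eqref{Eq: Theta on gradients}, $f|_\Omega = (1+\tau^2 A)^{-1}(\zeta|_\Omega)$ belongs to $\dom(A)$, with $A(f|_\Omega) = \tau^{-2} w$. Therefore
\begin{align*}
 \|\Theta_t \nabla f\|_2 = t\tau^{-2}\|(1+t^2A)^{-1} w\|_2 \lesssim (t/\tau) \abs{Q}^{1/2}.
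\end{align*}
The sum in the third claim is at most $2\sum_{t \leq \ell} \big(e_t(f)^2 + \|\Theta_t \nabla f\|_2^2\big)$. By Proposition~\ref{Prop: Principal part} this is bounded by a multiple of $(1 + \nu^{-2})\abs{Q}$.
\end{proof}

\subsection*{Step 4: The Carleson condition}

\begin{proposition}
\label{Prop: Carleson}
Every $S \in \Cubes$ satisfies $\sum_{R \in \Cubes,\, R \subseteq S} \gamma_R^2 \lesssim \abs{S}$.
\end{proposition}

\begin{proof}
Only cubes with $\gamma_R \neq 0$ contribute, and these are far. For each of them choose a unit eigenvector $\xi_R$ of $\Gamma_R^* \Gamma_R$ for the largest eigenvalue $\gamma_R^2$. Then
\begin{align}
\label{Eq: Singular vector}
 \gamma_R \abs{\langle v, \xi_R \rangle} \leq \|\Gamma_R v\|_{\L^2(R)} \qquad (v \in \IC^d).
\end{align}
Put $\delta := 1/(4C_0)$. Partitioning the unit sphere of $\IC^d$ sorts these cubes into finitely many classes, within each of which $\abs{\xi_R - \xi_{R'}} \leq \delta$. It suffices to find a uniform bound for the finite quantity
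\begin{align*}
 M := \sup_{S \in \Cubes} \frac{1}{\abs{S}} \sum_{R \in \Class,\, R \subseteq S} \gamma_R^2,
\end{align*}
where $\Class$ is any finite subset of one class.

Fix $Q \in \Class$ and let $f$ be the test function for $Q$ and $\xi_Q$. Call a dyadic cube $R \subseteq Q$ \emph{bad} if
\begin{align*}
 \Re \langle (\nabla f)_R, \xi_Q \rangle < \tfrac14 + \delta \abs{(\nabla f)_R}.
\end{align*}
Let $S_i$ be the maximal bad cubes and $Q' := Q \setminus \bigcup_i S_i$. Splitting the integral over $Q$ accordingly, we find
\begin{align*}
 \tfrac34 \abs{Q} \leq \Re \int_Q \langle \nabla f, \xi_Q \rangle \leq \tfrac14 \abs{Q} + \delta \int_Q \abs{\nabla f} + \int_{Q'} \abs{\nabla f} \leq \tfrac12 \abs{Q} + C_0 \abs{Q}^{1/2}\abs{Q'}^{1/2}.
\end{align*}
So $\abs{Q'} \geq \delta^2 \abs{Q}$. If $R \in \Class$ is contained in $Q$ and not bad, then $v := (\nabla f)_R$ satisfies
\begin{align*}
 \abs{\langle v, \xi_R \rangle} \geq \Re \langle v, \xi_Q \rangle - \delta \abs{v} \geq \tfrac14,
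\end{align*}
and hence $\gamma_R \leq 4 \|\Gamma_R (\nabla f)_R\|_{\L^2(R)}$ by \eqref{Eq: Singular vector}. Every bad cube lies in some $S_i$. Consequently,
\begin{align*}
 \sum_{R \in \Class,\, R \subseteq Q} \gamma_R^2 \leq 16 C_1 \abs{Q} + M \sum_i \abs{S_i} \leq \big(16 C_1 + (1-\delta^2) M\big) \abs{Q}.
\end{align*}
For arbitrary $S \in \Cubes$, sum this estimate over the maximal cubes $Q \in \Class$ contained in $S$. It follows that $M \leq 16 C_1 + (1-\delta^2)M$, that is, $M \leq 16 C_1 \delta^{-2}$.
\end{proof}

\subsection*{Step 5: Conclusion}

Let $G \in \L^2(\IR^d; \IC^d)$ have dyadic maximal function $\mathcal{M}G$. By Proposition~\ref{Prop: Carleson}, the sum of $\gamma_Q^2$ over the cubes with $\abs{(G)_Q} > a$ is bounded by a multiple of $\abs{\{\mathcal{M}G > a\}}$. Integrating over $a>0$ gives Carleson's inequality $\sum_{Q \in \Cubes} \gamma_Q^2 \abs{(G)_Q}^2 \lesssim \|\mathcal{M}G\|_2^2 \lesssim \|G\|_2^2$. Together with Proposition~\ref{Prop: Principal part}, this shows for $u \in \V$ that
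\begin{align*}
 \sum_t \|\Theta_t \nabla u\|_2^2 \leq 2 \sum_t e_t(\E u)^2 + 2 \sum_{Q \in \Cubes} \gamma_Q^2 \abs{(\nabla \E u)_Q}^2 \lesssim \|\E u\|_{\X^1}^2 \lesssim \|u\|_\V^2.
\end{align*}
Split $u = (u - u_t) + u_t$ with $u_t := (1+t^2A)^{-1}u$. By \eqref{Eq: Theta on gradients}, the $K$-functional of the couple $(\L^2(\Omega), \dom(A))$ satisfies $K(t^2,u) \leq 2t\|\Theta_t \nabla u\|_2 + t^2\|u\|_2$. Hence $\sum_t t^{-2} K(t^2,u)^2 \lesssim \|u\|_\V^2$. By \eqref{Eq: Domains}, this means that $\V \subseteq \dom(A^{1/2})$ with $\|A^{1/2}u\|_2 \lesssim \|u\|_\V$.

The embedding $\V \subseteq \L^2(\Omega)$ factors through $\H^1(\IR^d)$, so it is compact by Rellich's theorem. Therefore $\|u - \Pi u\|_2 \lesssim \|\nabla u\|_2$ on $\V$, where $\Pi$ is the orthogonal projection of $\L^2(\Omega)$ onto $\{v \in \V: \nabla v = 0\}$. This subspace lies in $\ker A = \ker A^{1/2}$. Applying the previous estimate to $u - \Pi u$, we obtain
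\begin{align*}
 \|A^{1/2} u\|_2 \lesssim \|\nabla u\|_2 \qquad (u \in \V).
\end{align*}
The same holds for $A^*$. So, by the duality argument of \cite{Lions}, every $u \in \dom(A)$ satisfies
\begin{align*}
 \lambda \|\nabla u\|_2^2 \leq \abs{\langle Au, u \rangle} = \abs{\langle A^{1/2}u, (A^*)^{1/2}u \rangle} \lesssim \|A^{1/2}u\|_2 \|\nabla u\|_2.
\end{align*}
Since $\dom(A)$ is a core for $A^{1/2}$ and $\V$ is complete, it follows that $\dom(A^{1/2}) \subseteq \V$ and $\|\nabla u\|_2 \lesssim \|A^{1/2}u\|_2$ on $\dom(A^{1/2})$. This proves Theorems~\ref{Thm: Criterion} and \ref{Thm: Kato}. \hfill $\square$

\section{Fractional Powers of the Laplacian}
\label{Sec: Laplace}

\noindent We prove Theorem~\ref{Thm: Laplace}, so let Assumption~\ref{Ass: Geometry} hold. Let $Z$ be the closure of $\C_D^\infty(\IR^d)$ in $\H^2(\IR^d)$. It is dense in $\L^2(\IR^d)$ because $\abs{D} = 0$. Hence there is a self-adjoint operator $\Lambda_0 \geq 1$ on $\L^2(\IR^d)$ with $\dom(\Lambda_0^2) = Z$. Put $\Lambda := (1-\Delta_\V)^{1/2}$ and let $\R$ denote restriction from $\IR^d$ to $\Omega$.

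\begin{lemma}
\label{Lem: Scale}
For $s \in (0,\frac32) \setminus \{\frac12\}$ we have $\dom(\Lambda_0^s) = \H_D^s(\IR^d)$.
\end{lemma}

\begin{proof}
By \eqref{Eq: Domains}, $\dom(\Lambda_0^s) = (\L^2(\IR^d), Z)_{s/2,2} \subseteq \H^s(\IR^d)$. Since $\C_D^\infty(\IR^d)$ is dense in $\dom(\Lambda_0^s)$, this space embeds into the closed subspace $\H_D^s(\IR^d)$. Conversely, $\H_D^s(\IR^d)$ embeds into $\X^s$ by Proposition~\ref{Prop: Hardy}. The pieces from Lemma~\ref{Lem: Decomposition} lie in $Z$ and satisfy $\max(\|U_r\|_2, r^2\|U_r\|_Z) \lesssim \|U_r\|_{(r)}$. By the $J$-method, $\X^s$ therefore embeds into $(\L^2(\IR^d), Z)_{s/2,2}$.
\end{proof}

The operators $\R$ and $\E$ are bounded between the $\L^2$ spaces. By Remark~\ref{Rem: Pieces} and Lemma~\ref{Lem: Extension}, they are also bounded between $\dom(\Lambda_0) = \H_D^1(\IR^d) \subseteq \X^1$ and $\dom(\Lambda) = \V$. Interpolation shows that
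\begin{align}
\label{Eq: Retraction}
 \R: \dom(\Lambda_0^s) \to \dom(\Lambda^s) \quad \text{is bounded with bounded right inverse $\E$} \qquad (0 \leq s \leq 1).
\end{align}

\begin{lemma}
\label{Lem: Restriction}
The operator $\R$ maps $\dom(\Lambda_0^{5/4})$ boundedly into $\dom(\Lambda^{5/4})$.
\end{lemma}

\begin{proof}
We first check, as in \cite[Sec.~5]{EHT}, that multiplication by $\ind_\Omega$ is bounded on $\H^{1/4}(\IR^d)$. The boundary $\bd \Omega$ is covered by $D$ and finitely many of the compact $(d-1)$-sets $\Phi_x^{-1}([-\frac12,\frac12]^{d-1} \times \{0\})$. So Proposition~\ref{Prop: Hardy} yields $\|\d_{\bd \Omega}^{-1/4} g\|_2 \lesssim \|g\|_{\H^{1/4}}$. For the seminorm $[g]^2 := \iint \abs{g(x)-g(y)}^2 \abs{x-y}^{-d-1/2} \, \d x \, \d y$ it follows that
\begin{align*}
 [\ind_\Omega g]^2 \leq [g]^2 + 2 \int_\Omega \abs{g(x)}^2 \int_{\abs{x-y} \geq \d_{\bd \Omega}(x)} \frac{\d y \; \d x}{\abs{x-y}^{d+1/2}} \lesssim \|g\|_{\H^{1/4}}^2.
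\end{align*}

Now let $U \in \dom(\Lambda_0^{5/4}) = \H_D^{5/4}(\IR^d)$ and $u := \R U \in \V$. For $v \in \V$ we obtain from \eqref{Eq: Retraction} and Lemma~\ref{Lem: Scale} with $s = \frac34$ that
\begin{align*}
 \abs{\langle \Lambda u, \Lambda v \rangle} &= \abs{\langle u, v \rangle + \langle \ind_\Omega \nabla U, \nabla \E v \rangle} \\
 &\lesssim \|U\|_2\|v\|_2 + \|\ind_\Omega \nabla U\|_{\H^{1/4}} \|\E v\|_{\H^{3/4}} \lesssim \|U\|_{\H^{5/4}} \|\Lambda^{3/4} v\|_2.
\end{align*}
Taking $v = \Lambda^{-3/4}w$ with $w \in \dom(\Lambda^{1/4})$ gives $\abs{\langle \Lambda u, \Lambda^{1/4} w \rangle} \lesssim \|U\|_{\H^{5/4}} \|w\|_2$. Since $\Lambda^{1/4}$ is self-adjoint, $\Lambda u \in \dom(\Lambda^{1/4})$ and $\|\Lambda^{5/4}u\|_2 \lesssim \|U\|_{\H^{5/4}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Laplace}]
By Lemma~\ref{Lem: Restriction}, complex interpolation, and unitarity of the imaginary powers, the operators
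\begin{align*}
 T(z) := \Lambda^z \R \Lambda_0^{-z}: \L^2(\IR^d) \to \L^2(\Omega) \qquad (0 < \Re z < \tfrac54)
\end{align*}
are uniformly bounded. For $f \in \L^2(\IR^d)$ and $g \in \dom(\Lambda^2)$, the function $\langle T(z) f, g \rangle = \langle \R \Lambda_0^{-z} f, \Lambda^{\cl{z}} g \rangle$ is holomorphic. Hence $T$ is holomorphic, and in particular continuous, in the operator norm.

By \eqref{Eq: Retraction}, $T(s)$ is onto for $0 < s \leq 1$. Since the surjective operators form an open set, $T(s)$ is onto for $0 < s < 1 + 2\eps$ with some $\eps \in (0,\frac18)$. For these $s$, restriction maps $\dom(\Lambda_0^s)$ boundedly onto $\dom(\Lambda^s)$. If $s \neq \frac12$, then Lemma~\ref{Lem: Scale} and the open mapping theorem give $\dom(\Lambda^s) = \H_D^s(\Omega)$. As $\dom(\Lambda^{2\alpha}) = \dom((-\Delta_\V)^\alpha)$, this is the first assertion. The second follows from it and from \eqref{Eq: Domains} applied to $\Lambda$.
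\end{proof}

\section{Elliptic Systems}
\label{Sec: Systems}

\noindent The argument also covers the systems of \cite[Sec.~9]{EHT}. Let $D_1, \ldots, D_N \subseteq \bd \Omega$ be closed, and let $\mathbb{V}$ be the product of the corresponding form domains. Let $\mu$ be a bounded measurable function on $\Omega$ with values in the linear maps on $\IC^{N \times d}$, and let $\mathbb{A}$ be the associated operator on $\L^2(\Omega)^N$.

\begin{theorem}
Suppose that each pair $(\Omega, D_j)$ satisfies Assumption~\ref{Ass: Geometry} and that the inequality in Assumption~\ref{Ass: Ellipticity} holds on $\mathbb{V}$. Then $\dom(\mathbb{A}^{1/2}) = \mathbb{V}$ and $\|\mathbb{A}^{1/2}u\|_2 \simeq \|\nabla u\|_2$ for $u \in \mathbb{V}$.
\end{theorem}

\begin{proof}
Define $\X^1$, $\E$, and the pieces $U_r$ componentwise. For $Q \in \Cubes_t$ let $\Pi_Q$ be the orthogonal projection of $\IC^{N \times d}$ that keeps row $j$ if $Q$ is far from $D_j$ and annihilates it otherwise. Put $\Gamma_Q \xi := (\Theta_t \Pi_Q \xi)|_Q$. For $t \leq r$ we have $\Pi_Q (\nabla U_r)_Q = (\nabla U_r)_Q$, so the proof of Proposition~\ref{Prop: Principal part} goes through. Lemma~\ref{Lem: Test functions} holds for every $Q$ and every unit vector $\xi$ in the range of $\Pi_Q$, because the $j$th component of $\zeta$ then vanishes unless $Q$ is far from $D_j$. If $\gamma_Q \neq 0$, then $\xi_Q$ is orthogonal to $\ker \Gamma_Q \supseteq \ker \Pi_Q$ and thus lies in this range. The rest of Section~\ref{Sec: Kato} is unchanged.
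\end{proof}

\end{document}
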